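\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Box resonances and the number of species in holographic effective field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An effective field theory with $N$ species avoids black-hole states only if its UV cutoff and its box size $L$ are tied together, so that the errors they induce cannot both be removed. The muon $g-2$ has been used in this way to obtain $N\lesssim10^{19}$, and the best present error estimate for the electron $g-2$ would give $N\lesssim10^{7}$. Those estimates refer to zero magnetic field. We show that, at the fields where the electron anomaly is measured, the one-loop error of a periodic box does not fall off as $1/L$. It follows a Cauchy law of fixed width until the box modes become extremely dense. We derive a lower bound on this error for periodic boxes of every shape. If the theory is to give a constant anomaly, within $5\times10^{-13}$, at three quarters of the fields between $3.1$ and $5.4$~T, then $N\lesssim10^{2}$. For the usual cubic box no $N\geq1$ survives. The entropy of such a system stays seventeen orders of magnitude below that of a black hole of the same size.
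\end{abstract}

\maketitle

Ordinary matter confined to a region of size $L$ collapses long before its entropy reaches the black-hole value. It can store about $(LM_{Pl})^{3/2}$, whereas the black hole stores $(LM_{Pl})^{2}$. Cohen, Kaplan and Nelson \cite{CKN} built this fact into effective quantum field theory (QFT). They required that no state of a theory with UV cutoff $\Lambda$, placed in a box of size $L$, lie inside its own gravitational radius. Their relation is also the starting point of holographic dark energy \cite{Li}. With $N$ species lighter than $\Lambda$ it reads \cite{H1}
\begin{equation}
N\Lambda^4L^2\lesssim M_{Pl}^2\;,
\label{ckn}
\end{equation}
where $M_{Pl}=1.22\times10^{19}$~GeV. The entropy $N\Lambda^3L^3$ is then at most $N^{1/4}(LM_{Pl})^{3/2}$, and the gap would close at $N\sim L^2M_{Pl}^2$. At that point $\Lambda$ falls to $M_{Pl}/\sqrt N$, the cutoff of the many-species scenario \cite{Dvali}, in which colliders allow $N$ up to about $10^{32}$.

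Since (\ref{ckn}) forbids sending both cutoffs to infinity, every prediction carries a residual error that grows with $N$. Horvat \cite{H2} minimized this error for the muon $g-2$, taking its IR part to be of order $\alpha/(m_\mu L)^2$, and found $N\lesssim10^{19}$. It was later recognized that the IR part is linear in $1/L$ \cite{DS,BD}. For the anomaly $a=(g-2)/2$ of a lepton of mass $m$, Cohen and Kaplan \cite{CK} obtained
\begin{equation}
\delta a=-\frac{\alpha}{2\pi}\left(\frac{\pi^2}{mL}+\frac{m^2}{3\Lambda^2}\right),
\label{ck}
\end{equation}
and pointed out that the electron is the better probe. The measured electron anomaly \cite{Fan} exceeds the Standard Model value quoted in \cite{CK} by $-1.02(26)\times10^{-12}$ or $+0.34(16)\times10^{-12}$, according to whether $\alpha$ is taken from cesium or rubidium \cite{alpha}. We allow an error $D=1.6\times10^{-12}$, which covers both at two standard deviations. Ref.~\cite{CK} has $N=1$, but it is immediate to insert (\ref{ckn}) into (\ref{ck}):
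\begin{equation}
|\delta a|\gtrsim\alpha\left(\frac{m}{3M_{Pl}}\right)^{1/2}N^{1/4}=2.7\times10^{-14}\,N^{1/4}\;,
\qquad N\lesssim10^{7}\;.
\label{old}
\end{equation}
We regard (\ref{old}) as the bound to be improved.

In these arguments $L$ is a regulator, which may be chosen to make the error as small as possible. Two other readings have been proposed. Bramante and Gould \cite{BG} fix $L$ by the geometry of the apparatus, and exclude the choice of a sphere enclosing the muon storage ring. Banks, Blinov and Draper \cite{BD,BlD} replace the box by a depleted density of states, whose effect on $g-2$ is unobservably small. We keep to the original reading and leave $L$ free.

In the present note we show that (\ref{ck}) greatly underestimates the error made by a box. It is a zero-field result, while $a$ is measured as a ratio of frequencies in a strong field. For the 6~cm box favored in \cite{CK}, the cyclotron frequency $\omega_c$ obeys $\omega_cL\simeq200$, so the electron can resonate with the modes of the regulator. Two of our ingredients are known. One is the cavity shift of the cyclotron frequency \cite{BBL,BGHT,Day}. The other is the Cauchy law for functions with real poles \cite{Boole,AW}, familiar from the impedance of microwave cavities \cite{ZAO}. What we add is a lower bound on the error that holds for all periodic boxes, and its consequences for $N$.

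We begin with the spectrum. Let the box be periodic, with volume $V$ and with three edges ${\bf a}_i$ at arbitrary angles. We take $L$ to be the longest edge. For comparable edges (\ref{ckn}) is the condition against collapse, and we impose it in the same form for all shapes. The box holds one electron, a uniform neutralizing background and a field $B\hat{\bf z}$. Flux quantization spaces the allowed fields so closely that we treat $B$ as continuous. As in the experiment, a weak external well localizes the electron along the field, so that the dipole approximation applies.\footnote{We assume that the box is wide compared with the electron's wave packet. A box too small for this, $L\lesssim10\,\mu$m, is already excluded by (\ref{ck}).}

The Coulomb self-energy does not depend on position. In the Coulomb gauge the velocity ${\bf v}$ and the photon modes obey
\begin{equation}
(\partial_t^2+k^2){\bf A}_{\bf k}=-\frac eV\,P_{\bf k}{\bf v}\;,\qquad
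\frac{d}{dt}\Big(m_0{\bf v}-e\sum_{\bf k}{\bf A}_{\bf k}\Big)=-e\,{\bf v}\times{\bf B}\;.
\label{eom}
\end{equation}
Here $e^2=4\pi\alpha$, $m_0$ is the bare mass, and $P_{\bf k}$ is the transverse projector, with $P_{\bf 0}=1$. The equations are linear, so their normal frequencies are the quantum transition frequencies.

Put ${\bf v}\propto(\hat{\bf x}+i\hat{\bf y})e^{-i\omega t}$, eliminate ${\bf A}_{\bf k}$, and express $m_0$ through the infinite-volume mass $m$. Mixing with the other two polarizations vanishes in a cube, and in general it affects $\omega$ only at order $e^4$. At one loop the cyclotron levels are therefore the roots of
\begin{equation}
\omega\,[1+h(\omega^2)]=\omega_c\equiv\frac{eB}{m}\;,
\label{level}
\end{equation}
where
\begin{equation}
h(z)=\frac{e^2}{m}\left[\frac1V\sum_{\bf k}\frac{p_{\bf k}}{k^2-z}-\int\frac{d^3k}{(2\pi)^3}\,\frac{2}{3k^2}\right].
\label{h}
\end{equation}
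The weights are $p_{\bf k}=(1+\hat k_z^2)/2$ and $p_{\bf 0}=1$, so that $p_{\bf k}\geq1/2$. The sum and the integral carry a common smooth cutoff $K$, with $\omega\ll K\ll m$, which drops out of their difference. This is the periodic form of the cavity shift. The relativistic one-loop self-energy is known to reduce to such a nonrelativistic mode sum \cite{Day}.

The corresponding shift of the spin frequency $\omega_s=(1+a)\omega_c$ is smaller by a factor $\omega/m\sim10^{-9}$ \cite{BBL,Day}. The anomaly that the box predicts is thus
\begin{equation}
a_{\rm box}=\frac{\omega_s}{\omega}-1=a+(1+a)\,h(\omega^2)\;.
\label{abox}
\end{equation}
We call $h$ the IR error; omitting the factor $1+a$ only weakens our bounds. For $\omega L\ll1$ the modes with ${\bf k}\neq0$ give a term of order $\alpha/mL$, as in (\ref{ck}). The zero mode adds $-m/(B^2V)$, so a local theory in a periodic box has no zero-field limit of (\ref{abox}) at all.

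Next we find how the error is distributed. The function $h$ maps the upper half-plane into itself. On the real axis it is real, and it increases between consecutive poles. Fix $\zeta$ in the upper half-plane and let
\[
W_\zeta(x)=\frac1\pi\,\frac{{\rm Im}\,\zeta}{|x-\zeta|^2}\;.
\]
For $t>0$ the function $e^{ith(z)}$ is bounded and analytic in that half-plane, so Poisson's formula gives
\begin{equation}
\int_{-\infty}^{\infty}dx\;W_\zeta(x)\,e^{ith(x)}=e^{ith(\zeta)}\;.
\label{cauchy}
\end{equation}
The right side is the characteristic function of a Cauchy distribution. Hence, if $x=\omega^2$ is weighted with $W_\zeta$, then $h(x)$ is exactly Cauchy distributed, with center ${\rm Re}\,h(\zeta)$ and half-width ${\rm Im}\,h(\zeta)$ \cite{Boole,AW}.

When the box grows in all directions at fixed $\zeta$, the sum in (\ref{h}) becomes an integral, and
\begin{equation}
h(\zeta)\to i\,\frac{2\alpha}{3m}\sqrt\zeta\;.
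\label{limit}
\end{equation}
Taking $\zeta$ close to $\omega^2$, we see that the errors in a large box are centered on zero with half-width $2\alpha\omega/3m$. This is $5.9\times10^{-12}$ at 149~GHz, whatever the value of $L$. For comparison, the IR term of (\ref{ck}) is $7\times10^{-14}$ at $L=6$~cm. Enlarging the box makes the resonances more frequent without reducing the typical error.

We now turn this observation into an inequality for finite boxes. The measurement \cite{Fan} was made at eleven different fields, with consistent results once the shift due to the trap was removed. We represent its range by
\[
\omega_c^2\in I=[\,\omega_1^2,\;3\omega_1^2\,]\;,\qquad\omega_1/2\pi=87\ {\rm GHz}\;,
\]
that is, by fields from 3.1 to 5.4~T. Fractions of this range will be measured uniformly in $B^2$. We shall need the values $\alpha\omega_1/m=5.14\times10^{-12}$ and $\lambda\equiv2\pi/(\sqrt3\,\omega_1)=1.99$~mm.

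Call a field \emph{acceptable} if at least one root of (\ref{level}) has $|h(\omega^2)-c|\leq\delta$. Here $\delta$ is the tolerance, and $c$ is an arbitrary field-independent offset of order $D$ or less. The theory may thus use any of its levels, however weakly it is excited. Let $f$ be the fraction of acceptable fields. Relative corrections of order $c$ and $\delta$ will be dropped.

Choose $\zeta=(2+i)\omega_1^2$ and put $\eta={\rm Im}\,h(\zeta)$. Among the subsets of $I$ that fill a fraction $\phi$ of it, the one of least $W_\zeta$-weight consists of two equal intervals at the ends. Its weight is
\[
\frac2\pi\left[\frac\pi4-\arctan(1-\phi)\right]=\frac2\pi\arctan\frac{\phi}{2-\phi}\;.
\]
Consequently, for any subset of $I$,
\begin{equation}
\hbox{weight}\leq\frac2\pi\arctan\tau\quad\Longrightarrow\quad\phi\leq\frac{2\tau}{1+\tau}\;.
\label{rearr}
\end{equation}
By (\ref{cauchy}), the set $S=\{x\in I:|h(x)-c|\leq\delta\}$ has weight at most $(2/\pi)\arctan(\delta/\eta)$. It therefore fills at most a fraction $2\delta/(\delta+\eta)$ of $I$.

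The acceptable fields are the image of $S$ under $x\mapsto\omega_c^2=x[1+h(x)]^2$. Let $n$ be the number of distinct values of $k^2$ in $I$. These poles cut $I$ into at most $n+1$ pieces. On each piece $h$ is increasing, so $S$ meets it in a single interval, along which $h$ rises by at most $2\delta$. The image of that interval is longer than the interval itself by at most $4\delta x\leq12\,\delta\,\omega_1^2$. Adding the pieces and dividing by the length $2\omega_1^2$ of $I$, we obtain
\begin{equation}
f\leq\frac{2\delta}{\delta+\eta}+6\,\delta\,(n+1)\;.
\label{f}
\end{equation}

To use (\ref{f}) we need a lower bound on $\eta$. With $u=k^2/\omega_1^2$,
\begin{equation}
\eta=\frac{e^2}{m\omega_1^2V}\sum_{\bf k}\frac{p_{\bf k}}{(u-2)^2+1}\;.
\label{etasum}
\end{equation}
Put $b=32/5$. Then
\[
5\Big(1+\frac ub\Big)^3-\big[(u-2)^2+1\big]=u\left[\frac{15}{b}+4+\Big(\frac{15}{b^2}-1\Big)u+\frac{5u^2}{b^3}\right],
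\]
and the quadratic in brackets has negative discriminant, $0.402-0.484$. Each term of the sum in (\ref{etasum}) is therefore at least $\frac1{10}(1+u/b)^{-3}$. Moreover,
\[
(1+u/b)^{-3}=\frac12\int_0^\infty dt\;t^2e^{-t}e^{-tu/b}
\]
is a positive superposition of Gaussians. By Poisson summation, $V^{-1}\sum_{\bf k}$ of a Gaussian equals its integral plus positive image terms. It follows that
\[
\frac1V\sum_{\bf k}(1+u/b)^{-3}\geq\int\frac{d^3k}{(2\pi)^3}\,(1+u/b)^{-3}=\frac{b^{3/2}\omega_1^3}{32\pi}\;.
\]
Since $b^{3/2}>16$, every periodic box has
\begin{equation}
\eta>\frac{\alpha\omega_1}{5m}>1.02\times10^{-12}\;.
\label{eta1}
\end{equation}

We also need an upper bound on $n$. A mode with $k^2\leq3\omega_1^2$ has ${\bf k}\cdot{\bf a}_i=2\pi l_i$ with integers $|l_i|\leq L/\lambda$, and the modes $\pm{\bf k}$ are degenerate. In a cube, $k^2$ is in addition an integer multiple of $(2\pi/L)^2$. Thus
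\begin{equation}
n+1\leq\frac{(1+2L/\lambda)^3+1}{2}\quad\hbox{(any shape)}\;,\qquad
n+1\leq\frac23\,\frac{L^2}{\lambda^2}+2\quad\hbox{(cube)}\;.
\label{count}
\end{equation}

We shall ask the theory to succeed at three quarters of the fields. A theory that did worse would pass at eleven randomly chosen fields less than five times in a hundred. Let $\delta_{IR}$ be the smallest tolerance for which some offset $c$ gives $f\geq3/4$. If $\delta<\eta/2$, the first term of (\ref{f}) is below $2/3$, so the second must exceed $1/12$. This proves our main inequality,
\begin{equation}
\delta_{IR}\geq\min\left\{\frac\eta2\,,\;\frac{1}{72\,(n+1)}\right\},
\label{main}
\end{equation}
with $\eta$ and $n$ bounded by (\ref{eta1}) and (\ref{count}).

The holographic constraint can now be brought in. For the UV error we use the second term of (\ref{ck}), $\delta_{UV}=\alpha m^2/(6\pi\Lambda^2)$. As in \cite{CKN,H2}, we add the two errors in magnitude and do not count on a cancellation between them. With $y=\sqrt3\,\omega_1L$, the constraint (\ref{ckn}) gives
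\[
\delta_{UV}\gtrsim Ay\;,\qquad A=\frac{\alpha m^2\sqrt N}{6\sqrt3\,\pi M_{Pl}\,\omega_1}=1.33\times10^{-17}\sqrt N\;.
\]
For $y\gg1$ the second entry of (\ref{main}) is at least $\pi^3/(36y^3)$. The minimum of $Ay+\pi^3/(36y^3)$ is $1.69\,A^{3/4}$, so that
\begin{equation}
\delta_{UV}+\delta_{IR}\gtrsim\min\left\{5\times10^{-13},\;3.7\times10^{-13}\,N^{3/8}\right\}.
\label{floor}
\end{equation}
Already for $N=1$ this is more than ten times the minimal error in (\ref{old}). It also exceeds the experimental uncertainty, $1.3\times10^{-13}$ \cite{Fan}.

To bound $N$, we first require $\delta_{UV}\leq D$. This gives $\Lambda\geq7.9$~GeV, and (\ref{ckn}) becomes
\begin{equation}
N\lesssim\left(\frac{38\ {\rm m}}{L}\right)^2 .
\label{NL}
\end{equation}
We then require $\delta_{IR}\leq5\times10^{-13}$, about four times the experimental uncertainty. Because the offset $c$ is free, this asks only that the predicted anomaly be independent of the field, and the disagreement over $\alpha$ plays no part in it. By (\ref{eta1}) this tolerance lies below $\eta/2$, so (\ref{main}) forces $n+1\geq1/(72\times5\times10^{-13})\simeq2.8\times10^{10}$. From (\ref{count}) we get $L\gtrsim3.8$~m for any shape and $L\gtrsim400$~m for a cube. Hence
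\begin{equation}
N\lesssim10^{2}\quad\hbox{(any periodic box)}\;,\qquad N\lesssim10^{-2}\quad\hbox{(cube)}\;.
\label{result}
\end{equation}
The first bound is of the order of the known particle content, for the Standard Model has 96 helicity states lighter than 8~GeV. The second leaves no room for the electron itself. A numerical factor on the right of (\ref{ckn}) would multiply (\ref{old}) and (\ref{result}) alike, as would a change in the UV coefficient of (\ref{ck}). The gain of five orders of magnitude does not depend on either.

Our tolerance is a requirement on the theory and does not come from a fit to the eleven individual measurements. It can be relaxed to the full $D$ if the box is at least as wide as the trap, that is, if every lattice vector ${\bf r}\neq0$ has length at least $d=8$~mm. Write $\sqrt\zeta=q+i\kappa=(1.455+0.344\,i)\,\omega_1$. Using $p_{\bf k}\geq1/2$ and Poisson summation in (\ref{etasum}), we have
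\[
\eta\geq\frac{\alpha q}{2m}\Big[1+\sum_{{\bf r}\neq0}e^{-\kappa r}\,\frac{\sin qr}{qr}\Big].
\]
Balls of radius $d/2$ around the lattice points do not overlap, so at most $(2j+3)^3$ points have $r<(j+1)d$. Since $\kappa d>5$ and $qd>21$, the sum is smaller in magnitude than $\frac1{21}\sum_{j\geq1}(2j+3)^3e^{-5j}<0.042$. Thus $\eta>3.5\times10^{-12}>2D$. With $\delta_{IR}\leq D$, (\ref{main}) gives $n+1\geq8.6\times10^9$. The bounds become $N\lesssim2\times10^2$ for any shape and $N\lesssim3\times10^{-2}$ for a cube.

One might also object that, once the levels are dense, the center of the line should be used in place of an individual level. This too changes little. The strength of a level is the residue of $\{\omega[1+h(\omega^2)]-\omega_c\}^{-1}$, which for small $h$ is $Z=[1+2xh'(x)]^{-1}$. The behavior at large $\omega$ shows that the strengths, all positive, add up to $m/m_0=1+O(\alpha K/m)$. Let us now reject a field only if a single level carries more than half of the strength and lies outside the tolerance. Every other field is counted in the theory's favor.

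Take a box large enough in all directions for (\ref{limit}) to hold, so that $\eta\simeq5.0\times10^{-12}$. For a small number $s>0$, remove from $I$ three sets:
\begin{itemize}
\item[(i)] The set $S$, which fills a fraction at most $2\delta/(\delta+\eta)$.
\item[(ii)] The points with $|h-{\rm Re}\,h(\zeta)|>s$. By (\ref{cauchy}) and (\ref{rearr}) they fill at most $2\eta/(\eta+s)$.
\item[(iii)] The remaining points with $2xh'\geq1$. On each of the $n+1$ pieces $h$ can rise there by at most $2s$, at a slope of at least $1/(6\omega_1^2)$. They therefore fill at most $6s(n+1)$.
\end{itemize}
Each point that is left belongs to a rejected field. On these points the map $x\mapsto\omega_c^2$ displaces $x$ negligibly and has slope at least one. It is also one-to-one, since a field cannot have two dominant levels. The fraction of fields that are not rejected thus obeys
\begin{equation}
f\leq\frac{2\delta}{\delta+\eta}+\frac{2\eta}{\eta+s}+6s\,(n+1)\;.
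\label{robust}
\end{equation}
With $\delta=5\times10^{-13}$ and $s=6\eta$, the condition $f\geq3/4$ requires $n+1\geq1.5\times10^9$. Then (\ref{count}) and (\ref{NL}) give $N\lesssim7\times10^2$ for any shape and $N\lesssim0.2$ for a cube.

The scope of these bounds should be stated. They are one-loop results for periodic boxes, and they concern most fields in a range; a box tuned to a few chosen fields is not excluded. As in \cite{H2,CK}, we compare a lepton alone in the regulating box with the free-space value reported by the experiment. We do not allow the regulator error to be subtracted or averaged away, since that would also remove the IR term of (\ref{ck}). One could instead place the conducting trap inside the box. It would then screen the box modes, and neither that term nor our effect would remain. Only $L\gtrsim8$~mm would be left, for which (\ref{NL}) gives $N\lesssim2\times10^7$. Finally, (\ref{result}) constrains theories that obey (\ref{ckn}) in its original reading, and is not a bound on the number of species in an arbitrary theory.

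In conclusion, a holographic effective QFT must have a box several meters wide to describe the electron anomaly at the fields where it is measured, while the UV error keeps its cutoff above about 8~GeV. These two demands lower the bound on the number of species from the $10^{19}$ of \cite{H2}, and from the $10^{7}$ implied by \cite{CK}, to about $10^2$. They also rule out the cubic box. In the boxes that survive, the entropy is at most a fraction $N^{1/4}(LM_{Pl})^{-1/2}\lesssim10^{-17}$ of the black-hole value, and closing the gap would take $N\gtrsim10^{70}$.

\end{document}
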